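# Demazure roots and flexible varieties: the limits of a combinatorial description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affine variety. We show that no algorithm decides whether $X$ is flexible, stably flexible, or algebraically elliptic in the sense of Gromov, even when $X$ is a rational complete intersection over $\mathbb Q$ of a fixed large dimension. More precisely, we attach such a variety to every Diophantine equation. It is flexible if the equation is solvable. Otherwise it carries neither a non-trivial spray nor a non-trivial action of a connected linear group. We also show that the polyhedral description of Demazure roots, conjectured by Langlois and Perepechko for spherical varieties, breaks down for torus actions of complexity two.

**Contents.** Introduction. 1. Preliminaries on $\mathbb G_a$-actions and sprays. 2. Diophantine equations versus systems of quadrics. 3. The variety of a system of quadrics. 4. Undecidable properties of affine varieties. 5. Demazure roots in complexity two.

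## Introduction

This article deals with recognizing the affine varieties that have many automorphisms, over an algebraically closed field $\mathbb K$ of characteristic zero. A smooth point of an affine variety $X$ is *flexible* if its tangent space is spanned by velocity vectors of $\mathbb G_a$-actions. The variety is *flexible* if all its smooth points are. For $\dim X\ge2$, this holds if and only if the group $\mathrm{SAut}(X)$ generated by these actions is infinitely transitive on the smooth locus [AFKKZ]. Known examples include:

1. non-degenerate affine toric varieties and normal cones over flag varieties [AKZ];
2. smooth affine varieties with an open orbit of a semisimple group [AFKKZ];
3. affine spherical varieties without non-constant units [GS, Sh].

A basic way to construct $\mathbb G_a$-actions is to start with an action of a connected reductive group $G$ and to look for those normalized by $G$. Their degrees form the set $\mathrm{Rt}(X)\subset\mathbb X(G)$ of *Demazure roots*. For torus actions of complexity at most one, this set is given by linear inequalities and congruences [Dem, Li]. Langlois and Perepechko [LP] conjectured that, for spherical $X$, it is the intersection of a sublattice with a finite union of rational polyhedra. They proved this for $G=\mathrm{SL}_2\rtimes\mathbb T$. We ask how far such explicit criteria can go.

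**Question.** Can one tell from the equations of $X$ whether it is flexible? Does $\mathrm{Rt}(X)$ remain polyhedral in higher complexity?

Both answers are negative. Call $X$ *inert* if every morphism $\gamma\colon U\times\mathbb A^1\to X$, with $U\subset X$ dense open and $\gamma(u,0)=u$, is the projection. This excludes all non-trivial sprays, and all $\mathbb G_a$-actions on $X\times\mathbb A^k$ that move the first factor. It is strictly stronger than the absence of $\mathbb G_a$-actions on $X$, see [Du]. Our main result is the following.

**Theorem (4.1).** *There is an algorithm that turns a polynomial $P$ with integer coefficients into equations over $\mathbb Q$ of a smooth rational affine complete intersection $X_P$ with the following properties.*

- *If $P$ has an integer zero, then $X_P$ is flexible.*
- *Otherwise $X_P$ is inert, and every action of a connected linear algebraic group on $X_P$ is trivial.*

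Hence every property separating these two extremes is undecidable, in each sufficiently large dimension. This covers flexibility, stable flexibility, algebraic ellipticity and, over $\mathbb C$, transitivity of the automorphism group (Corollary 4.2). The varieties $X_P$ have very large dimension, which we do not estimate. Polyhedrality of the roots is lost much earlier.

**Theorem (5.3).** *There is a normal affine fourfold $X$ with a faithful action of a two-dimensional torus such that $\mathrm{Rt}(X)$ is not the intersection of a sublattice with a finite union of rational polyhedra.*

This fourfold is not spherical for the torus, so the conjecture of [LP] itself is not affected.

The closest earlier result known to us is the undecidability of the existence of an embedding of one variety in another [CK]; see also the survey [Po]. Our encoding of arithmetic by elliptic curves and conics is a projective variant of the argument of Kim and Roush for $\mathbb C(t_1,t_2)$ [KR]. It produces a family of intersections of quadrics over an affine space. The difficulty is that automorphisms must move this base freely when a solution exists, and must be unable to move it otherwise. We achieve this by an affine modification [KZ] which degenerates to a variety where the base coordinates are units. The use of such degenerations goes back to Makar-Limanov, see [KML]. Theorem 5.3 relies on Freudenburg's Fibonacci derivations [Fre].

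The article is organized as follows. Section 1 gives criteria for inertness and flexibility. Section 2 translates Diophantine equations into systems of quadrics. Section 3 constructs and studies our varieties, and Section 4 deduces the undecidability statements. Section 5 treats the fourfold.

**Convention.** Varieties are irreducible. A variety is given to an algorithm by generators of its ideal with rational coefficients.

## 1. Preliminaries on $\mathbb G_a$-actions and sprays

**1.1.** The $\mathbb G_a$-actions on an affine variety $\operatorname{Spec}A$ correspond to locally nilpotent derivations (LNDs) $\partial$ of $A$. We use the following facts [Fre, Chapter 1].

- The function $\deg_\partial g=\max\{i\mid\partial^ig\ne0\}$ is additive on products. So $\ker\partial$ is factorially closed and contains the units, and $g\mid\partial g$ implies $\partial g=0$.
- If $\partial g\neq0=\partial^2g$, then $A_{\partial g}$ is the polynomial ring $(\ker\partial)_{\partial g}[g]$.
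- An LND of $A_f$, multiplied by a large power of $f$, is an LND of $A$.

**1.2.** A *spray* on a smooth variety $X$ is a vector bundle $V\to X$ together with a morphism $V\to X$ that is the identity on the zero section. The variety is *algebraically elliptic* if some spray is fiberwise submersive along the zero section [Gr]. Composing finitely many $\mathbb G_a$-actions shows that smooth flexible varieties are elliptic. We call $X$ *stably flexible* if $X\times\mathbb A^k$ is flexible for some $k$. An inert variety of positive dimension is neither elliptic nor stably flexible.

An affine $X$ is inert if and only if the inclusion is the only $\mathbb K$-algebra homomorphism $\mathbb K[X]\to\mathbb K(X)[\lambda]$ whose constant term is the inclusion.

**Lemma 1.3.** *Let $\mathcal A$ be a finitely generated $\mathbb Z$-graded domain with a homogeneous prime element $\tau$ of degree $-1$. Put $X=\operatorname{Spec}\mathcal A/(\tau-1)$ and $X_0=\operatorname{Spec}\mathcal A/(\tau)$. Assume that $X_0$ is inert.*

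*(i) The variety $X$ is inert.*

*(ii) Suppose that $s$ is a unit on $X_0$ and that every $\mathbb G_m$-action on $X_0$ fixing $s$ is trivial. If $X$ has a non-trivial $\mathbb G_m$-action, then $X\cong X_0$.*

*Proof.* We have $\mathcal A[\tau^{-1}]=A[\tau^{\pm1}]$, where the degree zero part $A$ is isomorphic to $\mathbb K[X]$.

(i) Suppose that $\gamma=\sum\gamma_i\lambda^i\colon A\to\mathbb K(X)[\lambda]$ violates inertness, and extend it by $\gamma(\tau)=\tau$. The ring $\mathcal O=\mathcal A_{(\tau)}$ is a discrete valuation ring with residue field $\mathbb K(X_0)$. Let $\rho\in\frac1q\mathbb Z$ be the minimum of $\operatorname{ord}_\tau\gamma_i(g)/i$, taken over $i\ge1$ and over finitely many generators $g$ of $\mathcal A$.

Replacing $\lambda$ by $\tau^{-\rho}\lambda$ gives a homomorphism $\mathcal A\to\mathcal O[\tau^{1/q}][\lambda]$. Its reduction is a homomorphism $\mathbb K[X_0]\to\mathbb K(X_0)[\lambda]$ whose constant term is the inclusion. By the choice of $\rho$ it involves $\lambda$, a contradiction.

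(ii) Let $\partial$ be the semisimple derivation of $A$ given by the action, extended by $\partial\tau=0$. Let $e\ge0$ be minimal such that $\delta=\tau^e\partial$ preserves $\mathcal A$. Each element of $\mathcal A$ is killed by a product of operators $\partial-i$, hence by a product of operators $\delta-i\tau^e$. If $e>0$, then $\delta$ therefore induces a nonzero LND on $X_0$, which is impossible.

So $e=0$, and a two-dimensional torus acts on $\mathcal A$ with finite kernel and with $\tau$ as an eigenvector. The unit $s$ is an eigenvector in $\mathbb K[X_0]$, so it is fixed by a one-dimensional subtorus $\Gamma$. By assumption $\Gamma$ acts trivially on $X_0$. Thus every $\Gamma$-eigenvector of $\mathcal A$ is a power of $\tau$ times an invariant. It follows that $\tau$ has nonzero weight and that $\mathcal A=\mathcal A^\Gamma[\tau]$ is a polynomial ring. Hence $X\cong X_0$. ∎

The next lemma uses the projection argument of Gromov and Winkelmann [Gr, Wi].

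**Lemma 1.4.** *Let $X\subset\mathbb A^a\times\mathbb A^r$ be a variety given by a linear system $\Lambda(w)u=g(w)$, where $\Lambda$ is a $k\times r$ matrix. Assume that $Z=\{w\mid\operatorname{rk}\Lambda(w)<k\}$ has codimension at least two in $\mathbb A^a$. Then every point $(w_0,u_0)\in X$ with $w_0\notin Z$ is flexible.*

*Proof.* For a general vector $v$, the projective line through $w_0$ with direction $v$ misses the closure of $Z$ in $\mathbb P^a$. The projection $p\colon\mathbb A^a\to\mathbb A^{a-1}$ along $v$ is then finite on $Z$. So $p(w_0)$ has a principal open neighbourhood $S$ disjoint from $p(Z)$.

Over $p^{-1}(S)=S\times\mathbb A^1$, the variety $X$ is a torsor under the vector bundle $\ker\Lambda$. The torsor is trivial because the base is affine. By Lindel's theorem [Lin], vector bundles on $S\times\mathbb A^1$ come from the smooth affine variety $S$. After shrinking $S$, this part of $X$ is thus $S\times\mathbb A^1\times\mathbb A^{r-k}$.

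By 1.1, the partial derivatives along the last $r-k+1$ coordinates yield LNDs on $X$. Their values span the preimage of $\mathbb Kv$ in the tangent space at $(w_0,u_0)$. We conclude by varying $v$. ∎

## 2. Diophantine equations versus systems of quadrics

**Definition 2.1.** A *system of quadrics* is a tuple $Q=(Q_1,\dots,Q_m)$, $m\ge1$, of quadratic forms in $d$ variables with coefficients in a polynomial ring $\mathbb Q[b]$. The variables $b_i$ are its *parameters*. The system is *anisotropic* if it has no common nonzero zero over $\mathbb K(b)$. It is *split* if it has a common zero in $\mathbb K[b]^d$ whose entries generate the unit ideal.

**2.2.** Let $E$ be the elliptic curve $y^2=x(x-1)(x-3)$. Its $j$-invariant $21952/9$ is not an integer, so $\operatorname{End}E=\mathbb Z$. Put $S=E\times E$, with projections $\pi_1,\pi_2$. Then
$$E(\mathbb K(S))=\operatorname{Mor}(S,E)=\mathbb Z\pi_1\oplus\mathbb Z\pi_2\oplus E(\mathbb K).$$
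We write $\varphi\parallel\psi$ if $(\varphi,\psi)\colon S\to E\times E$ is not surjective. Equivalently, the classes of $\varphi$ and $\psi$ in $\mathbb Z^2$ are linearly dependent.

Let $[f_0:f_1]$ and $[g_0:g_1]$ denote the map $[1:y]\colon E\to\mathbb P^1$ on the two factors. Define $\mathcal C\subset E\times E\times\mathbb P^2$ by
$$f_0g_0T_0^2+f_1g_0T_1^2+f_0g_1T_2^2=0.$$

**Lemma 2.3.** *If $\varphi\parallel\psi$, then $(\varphi,\psi)$ lifts to a morphism $S\to\mathcal C$. Otherwise it does not even lift to a rational map.*

*Proof.* In the first case the image of $(\varphi,\psi)$ is a point or a smooth curve. Over such a curve $\mathcal C$ has a rational section by Tsen's theorem, and this section is regular by properness.

In the second case $(\varphi,\psi)$ is étale and surjective. Since $y$ has a simple zero, $y\circ\varphi$ and $y\circ\psi$ are local coordinates $f,g$ at some point of $S$. The form $T_0^2+fT_1^2+gT_2^2$ has no nonzero zero over $\mathbb K[[f,g]]$, because the lowest monomials of its three terms have different exponents modulo $2$. ∎

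**Proposition 2.4.** *From $P\in\mathbb Z[n_1,n_2,\dots]$ one can compute a system of quadrics with two parameters that is split if $P$ has an integer zero and anisotropic otherwise. For the polynomials $P(a,\cdot)$ with $P$ fixed and $a\in\mathbb Z$, the numbers $d,m$ can be taken independent of $a$.*

*Proof.* With extra unknowns, $P=0$ becomes a list of equations of the forms $n_i=c$, $n_i+n_j=n_k$ and $n_in_j=n_k$ in $n_1,\dots,n_p$. Take unknowns $\varphi_i,\psi_i\in E(\mathbb K(S))$ subject to
$$\varphi_i\parallel\pi_1,\qquad\psi_i\parallel\pi_2,\qquad\varphi_i+\psi_i\parallel\pi_1+\pi_2.$$
This says that their classes are $(n_i,0)$ and $(0,n_i)$ for an integer $n_i$. Translate the three kinds of equations into
$$\varphi_i=c\pi_1,\qquad\varphi_i+\varphi_j=\varphi_k,\qquad\pi_1+\psi_i\parallel\varphi_j+\psi_k.$$

By Lemma 2.3, each relation $\parallel$ is expressed by a closed condition with one more unknown in $\mathbb P^2$. We obtain a closed subscheme $Y\subset E^{2p}\times(\mathbb P^2)^q$ over $\mathbb Q(S)$. A $\mathbb K(S)$-point of $Y$ gives an integer solution. Conversely, a solution gives such a point with $\varphi_i=n_i\pi_1$ and $\psi_i=n_i\pi_2$. By the lemma, this point can be chosen to be a *morphism* $S\to E^{2p}\times(\mathbb P^2)^q$.

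In a Segre–Veronese embedding into some $\mathbb P^{e-1}$, the scheme $Y$ is cut out by quadratic and linear forms. We square the linear ones and clear denominators. The coefficients then lie in $\mathbb Q[S^\circ]$, where $S^\circ=(E\setminus\{0\})^2$. This ring is free of rank four over $\mathbb Q[b_1,b_2]$, where $b_i=x\circ\pi_i$. Expanding the variables and the forms in a basis gives a system $Q$ in $4e$ variables. If $P$ has no integer zero, then $Q$ is anisotropic.

If $P$ has an integer zero, the morphism $S^\circ\to\mathbb P^{e-1}$ defines a rank one direct summand of $\mathbb K[S^\circ]^e$ on which the forms vanish. It is a nonzero direct summand of $\mathbb K[b]^{4e}$, hence free by the Quillen–Suslin theorem. Any of its basis vectors shows that $Q$ is split.

Finally, $a$ enters only through a condition $\varphi_1=a\pi_1$. This consists of three linear equations on $\varphi_1\in\mathbb P^2$, whatever the value of $a$. ∎

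We now enlarge the system so that one zero yields a large linear space of zeros. For a quadratic form $F_j$, we write $B_j$ for the symmetric bilinear form with $B_j(x,x)=F_j(x)$.

**Proposition 2.5.** *From a system $Q$ one can compute a system $F=(F_1,\dots,F_m)$ in $N$ variables, with a longer list of parameters $b=(b_1,\dots,b_n)$, and independent linear forms $\ell_0,\dots,\ell_m$ over $\mathbb Z$, with the following properties.*

*(a) The equations $\ell_j+F_j=0$, $1\le j\le m$, define a smooth rational variety $M\subset\mathbb A^n\times\mathbb A^N$ of codimension $m$.*

*(b) If $Q$ is anisotropic, so is $F$.*

*(c) If $Q$ is split, then the $F_j$ vanish on a free direct summand $L\subset\mathbb K[b]^N$ of rank $r\ge2m^2+3m$. For every $b\in\mathbb A^n$, the forms $\ell_0,\dots,\ell_m$ are independent on the fiber $L_b$, and the map*
$$\mathbb K^N\to(L_b^*)^m,\qquad a\mapsto(B_j(a,\cdot))_j$$
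*is surjective.*

*Moreover, $N$ and the number of new parameters depend only on $d$ and $m$.*

*Proof.* Let $r=\max\{(m+1)d,\ 2m^2+3m\}$. Take vectors $x^{(1)},\dots,x^{(r)}$ of $d$ variables each, and denote all these $dr$ variables by $x_\alpha$. Take further variables $x'_{j\alpha}$ and new parameters $t_k,t_{j\alpha}$. Put
$$F_j=\sum_{k=1}^rt_kQ_j(x^{(k)})+\sum_\alpha\big(t_{j\alpha}x_{j\alpha}'^{\,2}+2x_\alpha x'_{j\alpha}\big),\qquad\ell_j=\sum_{i=1}^dx_i^{(jd+i)}.$$

(a) Suppose that $\sum c_j\,\mathrm d(\ell_j+F_j)=0$ at some point, with $c\ne0$. The derivatives in $t_{j\alpha}$ give $c_jx'_{j\alpha}=0$. Those in $x'_{j\alpha}$ then give $x_\alpha=0$, and those in $x_\alpha$ give $\sum c_j\ell_j=0$. This is absurd, so $M$ is smooth of pure codimension $m$.

The locus where one of the vectors $x'_j$ vanishes has codimension $dr>m$ in the ambient space, so it contains no component of $M$. The equations are linear in the $t_{j\alpha}$, so off this locus $M$ is an affine bundle over an open subset of an affine space. Thus $M$ is irreducible and rational.

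(b) Suppose that $F$ has a nonzero zero. We may take its entries to be polynomials in the new parameters, over the field generated by the old ones. Fix a monomial order. Let $\mu_k$ be the largest monomial in $x^{(k)}$ and $\mu_{j\alpha}$ the largest in $x'_{j\alpha}$, whenever these are nonzero.

The monomials $t_k\mu_k^2$ and $t_{j\alpha}\mu_{j\alpha}^2$ have pairwise different exponents modulo $2$. Let $\mu$ be the largest of them. It exceeds every monomial of every product $x_\alpha x'_{j\alpha}$, since $\mu_k\mu_{j\alpha}\le\max(\mu_k^2,\mu_{j\alpha}^2)$.

If $\mu=t_{j\alpha}\mu_{j\alpha}^2$, its coefficient in $F_j$ is nonzero, a contradiction. So $\mu=t_k\mu_k^2$, and its coefficient in $F_j$ is $Q_j(y)$, where $y\ne0$ is the coefficient of $\mu_k$ in $x^{(k)}$. Hence $Q$ is not anisotropic.

(c) Let $y$ be a unimodular zero of $Q$. Define $L$ by $x'=0$ and $x^{(k)}=u_ky$, with $u\in\mathbb K[b]^r$. On $L_b$, the forms $\ell_j=\sum_iy_i(b)u_{jd+i}$ are nonzero and involve disjoint sets of variables. For $a=(0,x')$ the form $B_j(a,\cdot)$ restricts to $\sum_\alpha x'_{j\alpha}x_\alpha$, which gives the surjectivity. ∎

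## 3. The variety of a system of quadrics

**3.1.** Let $F$ and $\ell_j$ be as in Proposition 2.5. From now on $x\in\mathbb A^N$ denotes all the variables. By generic smoothness and elimination, we can compute a nonzero $h\in\mathbb Q[b]$ such that $M\to\mathbb A^n$ is smooth over $\{h\ne0\}$. We take $h$ divisible by $\prod_ib_i(b_i-1)$.

With two new variables $s,z$, put $H=s\,h(b)$. Define $X\subset\mathbb A^{n+N+2}$ by
$$\Phi_j:=\ell_j(x)+H\,F_j(b,x)=0\quad(1\le j\le m),\qquad\ell_0(x)+zH=1.$$

Where $H=0$, the Jacobian matrix in $x$ has the independent rows $\ell_0,\dots,\ell_m$. Where $H\neq0$, the last equation determines $z$, and the substitution $x\mapsto Hx$ gives
$$X_H\cong M_h\times\mathbb G_m.$$
Here the subscripts denote principal open subsets. On $X_H$, the Jacobian matrix of $\Phi_1,\dots,\Phi_m$ in $x$ has rank $m$ by the choice of $h$.

So the projection $(b,s)\colon X\to\mathbb A^{n+1}$ is smooth, and $X_H$ is dense. Therefore $X$ is a smooth rational complete intersection of dimension $n+N+1-m$.

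### The anisotropic case

**Proposition 3.2.** *If $Q$ is anisotropic, then $X$ is inert, and every action of a connected linear algebraic group on $X$ is trivial.*

*Proof.* Let $\mathcal A$ be the algebra defined by $\Phi_1=\dots=\Phi_m=0$ and $\tau\ell_0(x)+zH=1$. It is graded by
$$\deg b=0,\qquad\deg x=\deg z=1,\qquad\deg s=\deg\tau=-1.$$
As in 3.1, $\operatorname{Spec}\mathcal A$ is smooth over the $\tau$-line. Its part $\tau\neq0$ is $X\times\mathbb G_m$, and its zero fiber $X_0=\{\Phi_j=0,\ zH=1\}$ is isomorphic to $X_H$. So $\mathcal A$ is a domain and $\tau$ is prime.

Put $K=\mathbb K(X_0)$. The generic fiber of $X_0$ over $\mathbb K(b,s)$ has the smooth rational point $x=0$. By the Lang–Nishimura lemma, a nonzero zero of $F$ over $K$ would give one over $\mathbb K(b,s)$, and hence over $\mathbb K(b)$. So $F$ has no nonzero zero over $K$.

Let $\gamma\colon\mathbb K[X_0]\to K[\lambda^{\pm1}]$ be a homomorphism that fixes $s$ and gives the inclusion at $\lambda=1$. We claim that $\gamma$ is the inclusion. Both $\gamma(b_i)$ and $\gamma(b_i)-1$ are units, so $\gamma(b_i)=b_i$. Thus $\gamma$ fixes $H$ and $z$. If the vector $\gamma(x)$ had a highest term $y\lambda^e$ with $e>0$, the coefficient of $\lambda^{2e}$ in $\gamma(\Phi_j)$ would give $F_j(y)=0$ for all $j$. The same applies to a lowest term with $e<0$. This proves the claim.

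Hence every $\mathbb G_m$-action on $X_0$ fixing $s$ is trivial. A homomorphism to $K[\lambda]$ sends the unit $s$ to a constant, so after a shift of $\lambda$ the claim also shows that $X_0$ is inert. By Lemma 1.3(i), $X$ is inert. In particular it has no non-trivial $\mathbb G_a$-action.

The units of a variety modulo constants form a free abelian group of finite rank. The function $s$ is a unit on $X_H$ and has a zero on $X$, so this rank is larger for $X_H$ than for $X$. Thus $X\not\cong X_0$, and Lemma 1.3(ii) excludes non-trivial $\mathbb G_m$-actions. Finally, a connected linear group is generated by copies of $\mathbb G_a$ and $\mathbb G_m$. ∎

### The split case

**Proposition 3.3.** *If $Q$ is split, then $X$ is flexible.*

*Proof.* Let $L$ be as in Proposition 2.5(c). For $u\in L_b$ we have
$$\Phi_j(x+u)=\Phi_j(x)+\ell_j(u)+2H\,B_j(x,u).$$
Call a triple $(b,s,x)$ *good* if the $m+1$ forms $\ell_0$ and $\ell_j+2HB_j(x,\cdot)$ are independent on $L_b$. This depends only on $x$ modulo $L_b$. By 2.5(c), all triples with $H=0$ are good. For fixed $(b,s)$ with $H\ne0$, the other triples form a closed subset of codimension $r-m\ge2$ in $\mathbb A^N$.

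By the Quillen–Suslin theorem, a $\mathbb K[b]$-linear change of coordinates turns $L$ into a coordinate subspace. The equations of $X$ are affine-linear in these $r$ coordinates. So Lemma 1.4 shows that every good point of $X$ is flexible. It remains to move any other point $p=(b^\circ,s^\circ,x^\circ,z^\circ)$ to a good one by an automorphism. Note that $H(p)\ne0$.

*Step 1: choice of directions.* Let $\Psi\colon\mathbb K^N\to\mathbb K^m$ be the differential in $x$ of $(\Phi_1,\dots,\Phi_m)$ at $p$. It is surjective by 3.1. Put $L'=L_{b^\circ}\cap\ker\Psi$ and $\kappa=m(m+1)$, so that $\dim L'\ge r-m\ge2\kappa$. Let $e_1,\dots,e_m$ be the standard basis of $\mathbb K^m$, and let $e_0=0$.

The tuples $(a_0,\dots,a_m)$ with $\Psi(a_i)=e_i$ form an affine subspace of codimension $\kappa$ in $(\mathbb K^N)^{m+1}$. Consider two conditions on a tuple:

1. the triple $(b^\circ,s^\circ,x^\circ+a_0)$ is good;
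2. the $\kappa$ forms $B_j(a_i,\cdot)$ are independent on $L'$.

By 2.5(c), they fail on closed subsets of codimensions $r-m$ and $\dim L'-\kappa+1$. Both numbers exceed $\kappa$. So we can fix a tuple in our affine subspace that satisfies both conditions.

*Step 2: a second linear space of zeros.* By condition 2, there are $u_0,\dots,u_m\in L'$ such that, at $b^\circ$,
$$B_j(a_k,u_i)=-\tfrac12B_j(a_k,a_i)\qquad\text{for all }i,j,k.$$
For each $i$, this linear system on $L$ has maximal rank at $b^\circ$. Hence $u_i$ extends to a solution $u_i(b)\in L\otimes\mathcal O_{\mathbb A^n,b^\circ}$.

Let $g\in\mathbb K[b]$ be a common denominator with $g(b^\circ)=1$, and put $v_i=g\cdot(a_i+u_i(b))\in\mathbb K[b]^N$. Since $B_j(L,L)=0$, we have $B_j(v_i,v_k)=0$ identically in $b$. Moreover $\Psi(v_i(b^\circ))=e_i$.

*Step 3: the automorphism.* Let $\partial_i$ be the derivative in $x$ along $v_i$. By Step 2, the polynomials $\partial_i\Phi_j=\ell_j(v_i)+2HB_j(x,v_i)$ are killed by every $\partial_k$. Put
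$$\delta=\sum_{i=0}^m(-1)^i\det(\partial_k\Phi_j)_{1\le j\le m,\ k\ne i}\ \partial_i,\qquad\delta'=H\delta-\delta(\ell_0)\frac{\partial}{\partial z}.$$
Then $\delta\Phi_j=0$, being a determinant with a repeated row. So $\delta'$ kills all the equations of $X$. Its square kills every coordinate, so it is an LND.

At $p$ the matrix $(\partial_k\Phi_j)$ is $(0\mid I_m)$. Hence $\exp(\delta'/H(p))$ fixes $b^\circ$ and $s^\circ$ and sends $x^\circ$ to $x^\circ+a_0+u_0$. The resulting point is good by condition 1. ∎

## 4. Undecidable properties of affine varieties

**Theorem 4.1.** *There is an algorithm that turns a polynomial $P$ with integer coefficients into equations over $\mathbb Q$ of a smooth rational affine complete intersection $X_P$ with the following properties.*

*(i) If $P$ has an integer zero, then $X_P$ is flexible.*

*(ii) Otherwise $X_P$ is inert, and every action of a connected linear algebraic group on $X_P$ is trivial.*

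*Proof.* Apply Propositions 2.4 and 2.5 and then the construction 3.1. The assertions are Propositions 3.3 and 3.2. ∎

**Corollary 4.2.** *There is an integer $n_0$ such that, in each dimension at least $n_0$, none of the following properties is decidable for smooth rational affine complete intersections $X$ over $\mathbb Q$:*

1. *$X$ is flexible;*
2. *$\mathrm{SAut}(X)$ has an open orbit;*
3. *the Makar-Limanov invariant $\mathbb K[X]^{\mathrm{SAut}(X)}$ equals $\mathbb K$;*
4. *$X$ is stably flexible;*
5. *$X$ is algebraically elliptic;*
6. *for $\mathbb K=\mathbb C$, the group $\mathrm{Aut}(X)$ is transitive on $X$;*
7. *for $\mathbb K=\mathbb C$, the group $\mathrm{Aut}(X)$ is infinitely transitive on $X$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], there is a polynomial $P$ for which the set of $a\in\mathbb Z$ such that $P(a,\cdot)$ has an integer zero is not recursive. By Propositions 2.4 and 2.5, the corresponding varieties all have the same dimension $n_0$. Adding an unused parameter to $Q$ raises this dimension by one.

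All the listed properties hold in case (i) of the theorem. Properties 1–5 fail in case (ii), by 1.2. For 6 and 7, and only for these, we use Perepechko's recent theorem [Pe]: if an affine variety $X$ has no non-trivial $\mathbb G_a$-action, then $\mathrm{Aut}^\circ(X)$ is a torus. In case (ii) this torus is trivial. So the ind-group $\mathrm{Aut}(X)$ is countable and cannot be transitive. ∎

The obstruction persists in the presence of a group all of whose orbits are spherical.

**Corollary 4.3.** *Let $G$ be a connected reductive group and $K$ a reductive spherical subgroup of $G'=[G,G]$. For the smooth affine $G$-varieties $Z=X\times G/K$, with $G$ acting on the second factor, no algorithm distinguishes the case $\mathrm{Rt}(Z)=\mathbb X(G)$ from the case $\mathrm{Rt}(Z)=\emptyset$.*

*Proof.* Take $X=X_P$. The characters $\chi$ of $G$ are units on $G/K$. If $X$ has a nonzero LND $\partial$, the LNDs $\chi\partial$ realize all degrees.

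If $X$ is inert, a normalized $\mathbb G_a$-action preserves the projection to $X$ and fixes the characters. So it acts on each $G'$-orbit, and it commutes with $G'$. The group $N_{G'}(K)/K$ is diagonalizable [BP], so the action is trivial. ∎

## 5. Demazure roots in complexity two

The notation of this section is independent of that of Sections 2–4. We put $\gamma=(3+\sqrt5)/2$.

**5.1.** Let $f=xyz-x^3-y^3$. The cubic $C=\{f=0\}\subset\mathbb P^2$ is parametrized by $[t:t^2:1+t^3]$ and has a node $o$. Choose formal coordinates $\xi,\eta$ at $o$ such that $\eta=0$ is the branch $t=0$ and $\xi=0$ is the branch $t=\infty$. Let $\nu$ be the monomial valuation with $\nu(\xi)=1$ and $\nu(\eta)=7$. For a form $g$ we write $\nu(g)=\nu(g/z^{\deg g})$. Then $\nu(f)=8$, and
$$\nu(g)\le\operatorname{ord}_{t=0}\,g(t,t^2,1+t^3).\tag{1}$$

Let $Y\to\mathbb P^2$ be the corresponding weighted blow-up, with exceptional curve $E$, and let $L$ be the pull-back of a line. The strict transform of $C$ is $\tilde C=3L-8E$, and $-K_Y=3L-7E$. We have $E^2=\tilde C^2=-1/7$, so these two curves span the cone of curves. The divisor $-K_Y$ has degree one on each of them. Thus $Y$ is a log del Pezzo surface with class group $\mathbb Z^2$. Its Cox ring
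$$R=\bigoplus_{(d,m)\in\mathbb Z^2}\{g\in\mathbb K[x,y,z]_d\mid\nu(g)\ge m\}\,v^{-m}$$
is therefore factorial and finitely generated [BCHM, Corollary 1.3.2].

The elements $\tilde f=fv^{-8}$ and $v$ are non-associated primes of $R$. Hence
$$A=R[w_1,w_2]/(w_1^2-\tilde f,\ w_2^2-v)$$
is a normal domain of dimension four. It is graded by $(\frac12\mathbb Z)^2$, with $\deg w_1=(\frac32,4)$ and $\deg w_2=(0,-\frac12)$. This defines a faithful action of a two-dimensional torus on $X=\operatorname{Spec}A$. The set $\mathrm{Rt}(X)$ consists of the degrees of the nonzero homogeneous LNDs of $A$.

**Lemma 5.2.** *Let $D\neq0$ be a homogeneous LND of $\mathbb K[x,y,z]$ with $D^2f=0$. Then $Df\ne0$, and $\nu(g)\le\gamma\deg g$ for every nonzero form $g\in\ker D$. As $D$ and $g$ vary, the ratio $\nu(g)/\deg g$ comes arbitrarily close to $\gamma$.*

*Proof.* For $c\ne0$, the surface $\{f=c\}$ is a finite étale cover of $\mathbb P^2\setminus C$. So it has logarithmic Kodaira dimension zero and no non-trivial $\mathbb G_a$-action. Hence $Df\ne0$.

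By theorems of Miyanishi and Daigle [Fre, Chapter 5], $\ker D=\mathbb K[F,G]$ for two forms $F,G$, of degrees $a,b$ say. Moreover, $D$ is the product of an element of its kernel and the LND $\operatorname{Jac}(F,G,\cdot)$. The forms $F,G$ are irreducible because the kernel is factorially closed. The form $J=\operatorname{Jac}(F,G,f)\in\mathbb K[F,G]$ has degree $a+b$, and
$$\mathbb K[x,y,z]_J=\mathbb K[F,G]_J[f].\tag{2}$$

Reducing (2) modulo $f$ shows that $\gcd(a,b)=1$ and that $C\setminus\{J=0\}\cong\operatorname{Spec}(\mathbb K[F,G]_J)_0$. In view of its degree, $J$ is either $FG$ or a power of $F$, after a change of generators. The second case would make $\mathbb A^1$ an open subset of $C$, which is impossible.

So $J=FG$, and $C\setminus\{FG=0\}$ is isomorphic to $\mathbb G_m$ with coordinate $F^b/G^a$. It must equal $C\setminus\{o\}$. Up to constants, $F$ and $G$ therefore restrict to $t^p$ and $t^q$. Exchanging them if necessary, we have $qa-pb=1$.

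By (2), $\mathbb P^2\setminus\{FG=0\}\cong\mathbb G_m\times\mathbb A^1$. So the curve $FG=0$ has Euler characteristic $3$. This forces both components to be unibranch and to meet only at $o$. Their intersection numbers with the branches of $C$ are $(p,3a-p)$ and $(q,3b-q)$. These pairs are not proportional, so Bézout's theorem gives
$$ab=\min\{p(3b-q),\ q(3a-p)\}=p(3b-q).$$

Since $\gcd(p,a)=\gcd(b,q)=1$, we get $p\mid b$ and $b\mid p$. Thus $p=b$ and $a=3b-q$. The equality $qa-pb=1$ now reads
$$a^2-3ap+p^2=b^2-3bq+q^2=-1.\tag{3}$$
So $p/a$ and $q/b$ are smaller than $\gamma$. Different monomials in $F,G$ of the same degree restrict to different powers of $t$. Hence (1) gives the required inequality.

Freudenburg's Fibonacci derivations [Fre, Chapter 5] are homogeneous LNDs whose squares kill one fixed irreducible nodal cubic, which we may take to be $f$. The degrees of the generators of their kernels are consecutive terms of the sequence $1,2,5,13,\dots$. For large $b$, equation (3) puts $q/b$ close to $\gamma$ or to $3-\gamma$. Exchanging $x$ and $y$ if necessary, we may assume the former. Since $G$ is unibranch and $q/b<\gamma<21/8$, we have $\nu(G)=\min\{q,\,7(3b-q)\}=q$. ∎

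**Theorem 5.3.** *The set $\mathrm{Rt}(X)$ is not the intersection of a sublattice with a finite union of rational polyhedra.*

*Proof.* Let $\Theta=\big(\mathrm{Rt}(X)+\deg w_1\big)\cap\mathbb Z^2$. We first show that
$$\Theta\subset\{(d,m)\mid d\ge0,\ m\le\gamma d\}.\tag{4}$$

Let $\partial\neq0$ be a homogeneous LND with $\deg\partial+\deg w_1\in\mathbb Z^2$. Comparing degrees modulo $\mathbb Z^2$ gives $\partial R\subset w_1R$, $\partial w_1\in R$ and $w_2\mid\partial w_2$. So $\partial w_2=0$.

We claim that $\partial^2w_1=0$. We may suppose $\partial w_1\ne0$. Choose a homogeneous $g$ with $\deg_\partial g=1$. The element $\partial g\in\ker\partial$ is not divisible by $w_1$. Comparing degrees again, $g$ is divisible by $w_1$. So $\deg_\partial w_1\le1$, as claimed.

The derivation $w_1^{-1}\partial$ of $R$ is nonzero. It lowers $\deg_\partial$, so it is an LND. It kills $v$ and sends $\tilde f$ to $2\partial w_1$. On $R_v=\mathbb K[x,y,z][v^{\pm1}]$ it therefore equals $v^jD$, with $D$ as in Lemma 5.2. Thus $\partial w_1=gv^{-m}$ for a nonzero form $g\in\ker D$, and $m\le\nu(g)\le\gamma\deg g$. This proves (4).

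Conversely, take $D$ as in the lemma, and $j$ so large that $v^jD$ preserves $R$. Define $\partial$ on $A$ by
$$\partial|_R=w_1v^jD,\qquad\partial w_1=\tfrac12v^jD\tilde f,\qquad\partial w_2=0.$$
By (2), $A$ is contained in $\mathbb K[F^{\pm1},G^{\pm1},w_2^{\pm1}][w_1]$. There $\partial$ is the product of $\partial/\partial w_1$ and an element of its kernel, so it is an LND. Let $g\in\ker D$ be a nonzero form. Multiplying $\partial$ by the powers of $gv^{-\nu(g)}$ shows that $\Theta$ contains an infinite arithmetic progression with difference $(\deg g,\nu(g))$.

Suppose that the theorem fails. By Gordan's lemma, $\Theta$ is then a finite union of translates of finitely generated monoids. Their generators satisfy the inequalities (4). As $\gamma$ is irrational, there is $\gamma'<\gamma$ such that they all satisfy $m\le\gamma'd$. So does the difference of any infinite progression in $\Theta$. This contradicts the last assertion of Lemma 5.2. ∎

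## References

- [AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013).
- [AKZ] I. Arzhantsev, K. Kuyumzhiyan, M. Zaidenberg, *Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity*, Sb. Math. 203 (2012).
- [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
- [BP] M. Brion, F. Pauer, *Valuations des espaces homogènes sphériques*, Comment. Math. Helv. 62 (1987).
- [CK] A. Chilikov, A. Kanel-Belov, *On the algorithmic undecidability of the embeddability problem for algebraic varieties over a field of characteristic zero*, Math. Notes 106 (2019).
- [Dem] M. Demazure, *Sous-groupes algébriques de rang maximum du groupe de Cremona*, Ann. Sci. École Norm. Sup. 3 (1970).
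- [Du] A. Dubouloz, *Flexible bundles over rigid affine surfaces*, arXiv:1304.4189.
- [Fre] G. Freudenburg, *Algebraic theory of locally nilpotent derivations*, 2nd ed., Springer, 2017.
- [Gr] M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989).
- [GS] S. Gaifullin, A. Shafarevich, *Flexibility of normal affine horospherical varieties*, Proc. Amer. Math. Soc. 147 (2019).
- [KML] S. Kaliman, L. Makar-Limanov, *AK-invariant of affine domains*, in: Affine algebraic geometry, Osaka Univ. Press, 2007.
- [KR] K. H. Kim, F. W. Roush, *Diophantine undecidability of $\mathbb C(t_1,t_2)$*, J. Algebra 150 (1992).
- [KZ] S. Kaliman, M. Zaidenberg, *Affine modifications and affine hypersurfaces with a very transitive automorphism group*, Transform. Groups 4 (1999).
- [Li] A. Liendo, *Affine $\mathbb T$-varieties of complexity one and locally nilpotent derivations*, Transform. Groups 15 (2010).
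- [Lin] H. Lindel, *On the Bass–Quillen conjecture concerning projective modules over polynomial rings*, Invent. Math. 65 (1981).
- [LP] K. Langlois, A. Perepechko, *Demazure roots and spherical varieties: the example of horizontal $\mathrm{SL}_2$-actions*, arXiv:1406.5744.
- [Ma] Yu. Matiyasevich, *Hilbert's tenth problem*, MIT Press, 1993.
- [Pe] A. Perepechko, *Neutral components of automorphism groups of (semi)rigid affine varieties*, arXiv:2609.10401.
- [Po] B. Poonen, *Undecidable problems: a sampler*, in: Interpreting Gödel, Cambridge Univ. Press, 2014.
- [Sh] A. Shafarevich, *Flexibility of affine spherical varieties*, preprint, 2025.
- [Wi] J. Winkelmann, *On automorphisms of complements of analytic subsets in $\mathbb C^n$*, Math. Z. 204 (1990).
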